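\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof that magnetic ground states determine the conformal class of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} On a closed, orientable surface of genus $g\geq 1$, a countable family of ground state energies of the magnetic Laplacian determines the volume and the conformal class of the metric. Colbois, Provenzano and Savo proved this by reducing it to Torelli's theorem. We give a short proof which does not assume Torelli's theorem. The spectral data give the Hodge star on cohomology. An observation on pairs of points in the Jacobian then produces the graph of the conformal map. The argument counts no intersection multiplicities and makes no exception for hyperelliptic surfaces.

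\section{Introduction}

Let $(M,h)$ be a closed, connected Riemannian manifold. We write $\abs h$ for its volume and $\norm{\cdot}$ for the $L^2$-norm of functions and forms. A smooth real $1$-form $A$, the {\it magnetic potential}, has {\it ground state energy}
\begin{equation}\label{minmax}
\lambda_1(h,A)=\min_{0\neq\psi\in C^\infty(M,\C)}\frac{\norm{d\psi-i\psi A}^2}{\norm{\psi}^2}.
\end{equation}
This is the lowest eigenvalue of the magnetic Laplacian. Replacing $\psi$ by $e^{i\phi}\psi$, with $\phi$ real, gives the {\it gauge invariance} $\lambda_1(h,A+d\phi)=\lambda_1(h,A)$. For a closed potential, therefore, only the cohomology class matters. This note is about the theorem of Colbois, Provenzano and Savo \cite{CPS} that, on a surface, countably many of these numbers determine the volume and the conformal class of $h$.

\subsection{Preliminary comments}

The proof in \cite{CPS} expands $\lambda_1(h,rA)$ at $r=0$ with the help of the second magnetic eigenvalue. It then computes the period matrix from the Gram matrix of the harmonic forms, and concludes by quoting Torelli's theorem \cite{To}. Most of the difficulty lies in that quotation.

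Torelli's theorem has many proofs. Andreotti \cite{An} uses the branch locus of the Gauss map and projective duality, and treats hyperelliptic curves separately; see \cite{APP} for a recent account with corrections. Collino \cite{Co} uses Poincar\'e's formula and Riemann's singularity theorem. There are also proofs by the Fourier--Mukai transform \cite{BP} and by perverse sheaves \cite{Ws}.

The closest to ours is the elementary proof of Martens \cite{Ma}, also presented in \cite[\S 13]{Mi}. From it we borrow Lemma \ref{lem:dual}, the choice of a minimal index in Subsection \ref{sub:map}, and the use of that lemma to contradict minimality. Lemma \ref{lem:weil} is the reducibility property on which Weil based his proof \cite{We}. Both lemmas are proved below.

The main part of Martens' argument cuts one curve with a family of translates of the theta divisor. It splits the resulting divisors of degree $g$ into two parts, follows their dependence on the parameters, and determines their degrees. We replace this whole part by Proposition \ref{prop:two}, which needs only two points of the curve, and by the Riemann--Hurwitz formula. We are not aware of an earlier appearance of this shortcut.

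The reduction to the period matrix follows the plan of \cite{CPS}, but needs neither the second magnetic eigenvalue nor any computation with block matrices.

\section{The results of the paper}

\subsection{Weak magnetic potentials}

The only spectral fact that we need is the following limit.

\begin{thm}\label{thm:asymp}
If $A$ is a co-closed $1$-form on $(M,h)$, then
$$
\lim_{r\to0^+}\frac{\lambda_1(h,rA)}{r^2}=\frac{\norm A^2}{\abs h}.
$$
\end{thm}

It is obtained in \cite{CPS} together with an error term. For hyperbolic surfaces, in the language of Laplacians twisted by a character, it goes back to Phillips and Sarnak \cite{PS} and to Katsuda and Sunada \cite{KS}.

\subsection{Main result: the ground state spectrum and the conformal class}

Let $\Sigma_g$ be a closed, connected, oriented surface of genus $g\geq1$. Fix a canonical homology basis $\chi=(\chi_1,\dots,\chi_{2g})$, that is, one with intersection matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Fix also closed $1$-forms $\alpha_1,\dots,\alpha_{2g}$ with $\int_{\chi_j}\alpha_k=\delta_{jk}$. As in \cite{CPS}, the {\it ground state spectrum} of $h$ is the indexed family
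$$
\mu_{jk,n}(h)=\lambda_1\Big(h,\frac1n(\alpha_j+\alpha_k)\Big),\qquad 1\leq j\leq k\leq 2g,\quad n\geq1.
$$

\begin{thm}[Colbois, Provenzano, Savo]\label{thm:main}
Let $h$ and $h_0$ be metrics on $\Sigma_g$ with the same ground state spectrum. Then $\abs h=\abs{h_0}$, and there is a conformal diffeomorphism $f:(\Sigma_g,h)\to(\Sigma_g,h_0)$.
\end{thm}

In particular, the conclusion holds if $\lambda_1(h,A)=\lambda_1(h_0,A)$ for all closed $A$. The diffeomorphism cannot be omitted: by gauge invariance, pulling back $h$ by a diffeomorphism isotopic to the identity changes none of these numbers. Since a conformal diffeomorphism between closed hyperbolic surfaces is an isometry, one also recovers the following result of \cite{CPS}.

\begin{cor}
A hyperbolic metric on $\Sigma_g$ is determined up to isometry by its ground state spectrum.
\end{cor}

Theorem \ref{thm:asymp} is proved in Section \ref{sec:asymp} and Theorem \ref{thm:main} in Section \ref{sec:main}.

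\section{Proof of Theorem \ref{thm:asymp}: weak potentials}\label{sec:asymp}

We may assume $A\neq0$. Write $\lambda=\lambda_1(h,rA)$.

\medskip\noindent
{\bf Upper bound.} Taking $\psi=1$ in \eqref{minmax} gives $\lambda\leq r^2\norm A^2/\abs h$.

\medskip\noindent
{\bf Lower bound.} Let $\psi$ be a minimizer with $\norm\psi=1$, and let $c$ be its mean value. By the upper bound, $\norm{d\psi}\leq\sqrt\lambda+r\max\abs A=O(r)$. The Poincar\'e inequality gives $\norm{\psi-c}=O(r)$, and so $\abs c^2\abs h=1-\norm{\psi-c}^2\to1$. Being co-closed, $A$ is orthogonal to $d\psi$. Hence, by Cauchy--Schwarz,
$$
\sqrt\lambda\,\norm A\geq\Big|\int_M\langle d\psi-ir\psi A,A\rangle\,dv_h\Big|
=r\Big|\int_M\psi\abs A^2dv_h\Big|=r\big(\abs c\,\norm A^2+O(r)\big).
$$
Thus $\liminf_{r\to0^+}\lambda/r^2\geq\norm A^2/\abs h$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $X$ and $Y$ be the Riemann surfaces defined on the oriented surface $\Sigma_g$ by $h$ and $h_0$. There are two steps.
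\begin{itemize}
\item {\bf Step 1.} The volumes agree, and $X$ and $Y$ have the same period matrix.
\item {\bf Step 2.} There is a biholomorphism $f:X\to Y$.
\end{itemize}

\subsection{Classical facts on a Riemann surface}\label{sub:facts}

The holomorphic $1$-forms of $X$ have a basis $\zeta=(\zeta_1,\dots,\zeta_g)$ whose periods along $\chi$ form a matrix $(I,Z)$, with $Z$ symmetric and ${\rm Im}\,Z>0$. Fix $x_0\in X$ and put
$$
J=\C^g/(\Z^g+Z\Z^g),\qquad u:X\to J,\quad u(x)=\int_{x_0}^x\zeta.
$$
Extend $u$ additively to divisors, and let
$$
W_0=\{0\},\qquad W_k=\{u(x_1)+\dots+u(x_k):x_1,\dots,x_k\in X\}.
$$
For a divisor $D$, let $L(D)$ be the space of meromorphic functions $\phi$ with $\phi=0$ or ${\rm div}\,\phi+D\geq0$, and let $\ell(D)$ be its dimension. Let $K$ be a canonical divisor; its degree is $2g-2$. We use three textbook theorems, for which see \cite[III.4, III.6, VI.3]{FK}.

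\begin{itemize}
\item {\it Riemann--Roch.} $\ell(D)-\ell(K-D)=\deg D-g+1$.
\item {\it Abel--Jacobi.} For each $k$, the map $u$ induces a bijection from the linear equivalence classes of divisors of degree $k$ onto $J$. In particular, if $\deg D=k\geq0$, then $u(D)\in W_k$ if and only if $\ell(D)\geq1$.
\item {\it Riemann.} If $g\geq2$, then $W_{g-1}$ is a translate of the zero set $\Theta\subset J$ of the even entire function $\theta(z)=\sum_{n\in\Z^g}\exp(\pi i\,n^tZn+2\pi i\,n^tz)$.
\end{itemize}

\subsection{Proof of Step 1: the volume and the Hodge star}

Let the Hodge star $\star_h$ act on $H^1(\Sigma_g,\R)$ through $h$-harmonic representatives, and set
$$
B_h(a,b)=\frac1{\abs h}\int_{\Sigma_g}a\wedge\star_hb,\qquad a,b\in H^1(\Sigma_g,\R).
$$
This is the $L^2$-product of the harmonic representatives, divided by the volume. By gauge invariance and Theorem \ref{thm:asymp},
$$
\lim_{n\to\infty}n^2\mu_{jk,n}(h)=B_h(\alpha_j+\alpha_k,\alpha_j+\alpha_k).
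$$
The cases $j=k$ determine the diagonal entries of the symmetric form $B_h$, and the cases $j<k$ then determine the others. Hence $B_h=B_{h_0}$. The pairing $\int a\wedge b$ is non-degenerate and does not involve the metric, so
$$
\frac{\star_h}{\abs h}=\frac{\star_{h_0}}{\abs{h_0}}\qquad\text{on }H^1(\Sigma_g,\R).
$$
Squaring and using $\star^2=-1$, we get $\abs h=\abs{h_0}$, and then $\star_h=\star_{h_0}$.

The holomorphic $1$-forms are the forms $A+i\star A$ with $A$ real and harmonic. So each $\zeta_j$ is cohomologous to a holomorphic $1$-form of $Y$, and $Y$ has the same period matrix $(I,Z)$ as $X$. \qed

\subsection{Proof of Step 2: construction of the conformal map}

By Step 1, the two surfaces have the same $J$ and the same $\Theta$. Let $v:Y\to J$ and $V_k\subset J$ be defined for $Y$ as $u$ and $W_k$ were for $X$.

If $g=1$, Riemann--Roch shows that each divisor of degree one is equivalent to exactly one point. By Abel--Jacobi, $u$ and $v$ are then biholomorphisms, and we take $f=v^{-1}\circ u$.

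From now on $g\geq2$. A {\it copy} of a set $S\subset J$ is a set $c+\eps S$ with $c\in J$ and $\eps=\pm1$. As $\Theta=-\Theta$, Riemann's theorem gives:
\begin{equation}\label{copies}
\text{all copies of $W_{g-1}$ and of $V_{g-1}$ are translates of one another.}
\end{equation}

\subsubsection{Two consequences of Riemann--Roch}

\begin{lemma}\label{lem:dual}
Let $k,s\geq0$ with $k+s=g-1$. A point $z\in J$ lies in $W_k$ if and only if $z+W_s\subset W_{g-1}$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, assume it and write $z=u(D)$ with $\deg D=k$. For every effective divisor $E$ of degree $s$ we have $\ell(K-D-E)=\ell(D+E)\geq1$. As long as $\ell$ is positive, subtracting a suitable point lowers it by one. Therefore $\ell(K-D)\geq s+1$, and $\ell(D)=\ell(K-D)-s\geq1$.
\end{proof}

In particular, for $0\leq k\leq g-1$ the set $W_k$ is an intersection of translates of $\Theta$, hence an analytic subset of $J$. The same holds for $V_k$.

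\begin{lemma}\label{lem:weil}
Let $y\neq y'$ be points of $Y$. The set of $z\in J$ such that $z+v(y)$ and $z+v(y')$ both lie in $V_{g-1}$ is contained in the union of two copies of $V_{g-2}$.
\end{lemma}

\begin{proof}
All divisors here, including $K$, are on $Y$. Write such a $z$ as $v(D)$ with $\deg D=g-2$. Then $L(D+y)$ and $L(D+y')$ are non-zero subspaces of $L(D+y+y')$, and their intersection is $L(D)$. If $L(D)\neq0$, then $z\in V_{g-2}$. Otherwise $\ell(D+y+y')\geq2$, and Riemann--Roch gives $\ell(K-y-y'-D)\geq1$. The last divisor has degree $g-2$, so $z\in v(K-y-y')-V_{g-2}$.
\end{proof}

\subsubsection{From two points to the whole curve}

\begin{prop}\label{prop:two}
Let $0\leq k\leq g-2$. If a copy of $W_k$ contains $v(y)$ and $v(y')$ for two distinct points $y,y'\in Y$, then some copy of $W_k$ contains all of $V_1=v(Y)$.
\end{prop}

\begin{proof}
Let $v(y),v(y')\in c+\eps W_k$, and put $s=g-1-k$. By \eqref{copies} there is $e\in J$ with $e+c+\eps W_{g-1}=V_{g-1}$. For every $z\in e+\eps W_s$, both $z+v(y)$ and $z+v(y')$ then lie in $V_{g-1}$. By Lemma \ref{lem:weil}, $W_s$ is contained in the union of two copies of $V_{g-2}$.

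Now $W_s$ is a holomorphic image of $X^s$, and a connected complex manifold is not the union of two proper analytic subsets. So one copy suffices, say $W_s\subset c'+\eps'V_{g-2}$. Adding $\eps'V_1$ and using \eqref{copies} again, we find $c''\in J$ with
$$
\eps'V_1+W_s\subset c'+\eps'V_{g-1}=c''+W_{g-1}.
$$
Lemma \ref{lem:dual} gives $\eps'V_1\subset c''+W_k$.
\end{proof}

\subsubsection{Conclusion of the proof}\label{sub:map}

Since $0\in V_1$, we have $V_1\subset V_{g-1}$, and $V_{g-1}$ is a copy of $W_{g-1}$. Let $m\leq g-1$ be the smallest index such that $V_1$ lies in a copy $c+\eps W_m$ of $W_m$. As $v$ is not constant, $m\geq1$. Consider the analytic set
$$
T=\big\{(x,y)\in X\times Y:\ v(y)\in c+\eps u(x)+\eps W_{m-1}\big\}.
$$
\begin{itemize}
\item The projection $T\to Y$ is {\it surjective}, because $W_m=u(X)+W_{m-1}$.
\item The projection $T\to X$ is {\it injective}. Indeed, if $(x,y),(x,y')\in T$ with $y\neq y'$, then one copy of $W_{m-1}$ contains both $v(y)$ and $v(y')$. By Proposition \ref{prop:two}, this contradicts the minimality of $m$.
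\end{itemize}

Thus $T$ is a proper analytic subset of the compact complex surface $X\times Y$, hence a finite union of points and irreducible curves. By surjectivity, one of these curves has non-constant projection to $Y$. Let $C$ be its normalization, a compact connected Riemann surface. The map $C\to X$ is injective outside a finite set, so it has degree one and is a biholomorphism. Composing its inverse with $C\to Y$ gives a non-constant holomorphic map $f:X\to Y$.

The Riemann--Hurwitz formula gives $2g-2\geq(2g-2)\deg f$. Since $g\geq2$, the degree is one. So $f$ is a biholomorphism, and hence a conformal diffeomorphism from $(\Sigma_g,h)$ to $(\Sigma_g,h_0)$. This completes Step 2 and the proof of Theorem \ref{thm:main}. \qed

\begin{rem}
The spectral hypothesis was used only through the limits in Step 1. The proof therefore covers the variants stated in \cite{CPS}, in which $1/n$ is replaced by any positive sequence tending to zero, or finitely many values of $n$ are discarded.
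\end{rem}

\end{document}
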